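\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmQ}{\mathrm{Q}}
\DeclareMathOperator{\Ext}{Ext}

\title[Ulrich ideals in $2$-AGL rings]
{Ulrich ideals in $2$-AGL rings of minimal multiplicity: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto, Isobe, and Taniguchi determined the Ulrich ideals of a $2$-almost
Gorenstein local ring of minimal multiplicity. We give a short proof of their
theorem, over an arbitrary residue field, using only canonical duality for
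fractional ideals and a count of lengths.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Almost Gorenstein rings were introduced by V. Barucci and R. Fr\"oberg
\cite{BF} in 1997, and the definition was extended to all one-dimensional
Cohen-Macaulay local rings in \cite{GMP}. T. D. M. Chau, S. Goto,
S. Kumashiro, and N. Matsuoka \cite{CGKM} then introduced $2$-AGL rings, which
lie one step further from the Gorenstein property. Ulrich ideals \cite{GOTWY}
give one way to compare these classes. By \cite{GTT}, a one-dimensional almost
Gorenstein local ring which is not Gorenstein has no Ulrich ideal other than,
possibly, its maximal ideal. S. Goto, R. Isobe, and N. Taniguchi \cite{GIT}
found the counterpart for $2$-AGL rings of minimal multiplicity. The purpose of
this note is to prove their theorem from first principles.

To state it, let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring with
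total ring of fractions $\rmQ(R)$ and integral closure $\overline{R}$. We assume
that $R$ has a \emph{canonical fractional ideal} $K$, that is, a canonical
module with $R\subseteq K\subseteq\overline{R}$, and we put
$$S=R[K],\qquad \fkc=R:S.$$
Choose a non-zerodivisor $b$ with $J=bK\subsetneq R$. Then $J$ is a canonical
ideal with reduction $(b)$. Its Hilbert coefficients are defined by
$\ell_R(R/J^i)=\rme_0(J)\,i-\rme_1(J)$ for $i\gg0$, where $\ell_R$ denotes
length.

\begin{defn}[\cite{CGKM,GOTWY}]
The ring $R$ is \emph{$2$-AGL} if $\rme_1(J)=\rme_0(J)-\ell_R(R/J)+2$.
An $\m$-primary ideal $I$ is \emph{Ulrich} if $I/I^2$ is $R/I$-free and there
is $a\in I$ with $I^2=aI$ and $I\ne(a)$.
\end{defn}

We write $\calX_R$ for the set of Ulrich ideals of $R$. The ring $R$ has
\emph{minimal multiplicity} if its embedding dimension equals its multiplicity.

\begin{thm}[{\cite[Theorem 1.3, Corollary 5.2]{GIT}}]\label{main}
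Let $R$ be a $2$-AGL ring of minimal multiplicity. Then
$\calX_R=\{\fkc,\m\}$ if $K/R$ is a free $R/\fkc$-module, and $\calX_R=\{\m\}$
if it is not.
\end{thm}

The proof in \cite{GIT} has three ingredients. Two-generated Ulrich ideals are
excluded by analyzing their periodic free resolutions; alternatively, one can
invoke the G-regularity of $R$ and \cite[Theorem 2.8]{GTT}. The remaining Ulrich
ideals contain $\fkc$ by \cite[Corollary 2.13]{GTT}, which rests on the
computation of the modules $\Ext_R^i(R/I,R)$. Finally, to show that $\fkc$ is
Ulrich when $K/R$ is free, one first obtains the Gorenstein property of $S$ from
the study of the algebra $\m:\m$ in \cite[Section 5]{CGKM}.

The closest related work is the theory of generalized Gorenstein rings in
\cite[Section 5]{GIK} and \cite{GK}. Goto and Kumashiro \cite{GK} determine the
Ulrich ideals of such rings when $\m^2=\alpha\m$, and they identify $(\alpha^n)$,
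with $n=\ell_R(R/\fkc)$, as a reduction of $\fkc$. They also show that an Ulrich
ideal needing at least three generators contains the trace of $K$
\cite[Section 2.2]{GK}. For this they again use the $\Ext$ computation of
\cite{GTT}, and they use G-regularity to remove the condition on generators.

Our contribution is the proof, which needs none of these ingredients; we claim
no novelty for the statements. In Section 2 we replace the $\Ext$ computation
by dualizing a two-generated fractional ideal (Proposition \ref{trace}). In
Section 3 we exclude two-generated Ulrich ideals by counting generators, and we
decide whether $\fkc$ is Ulrich from a single identity of lengths. No free
resolutions, G-dimension, or structure theory of $2$-AGL rings are used, and we
never need to know whether $S$ is Gorenstein.

Below, $\mu_R(M)$ is the minimal number of generators of $M$, and $\rmr(R)$ is
the Cohen-Macaulay type of $R$. A \emph{fractional ideal} is a finitely
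generated $R$-submodule of $\rmQ(R)$ containing a non-zerodivisor. All colons
are taken in $\rmQ(R)$.

\section{Ulrich ideals and canonical duality}

In this section $R$ need not be $2$-AGL or have minimal multiplicity. We use
canonical duality in its textbook form (\cite{HK}, \cite[Section 3.3]{BH}): one
has $\mu_R(K)=\rmr(R)$ and
$$K:K=R,\qquad K:(K:X)=X,\qquad \ell_R(X/Y)=\ell_R\bigl((K:Y)/(K:X)\bigr)$$
for fractional ideals $Y\subseteq X$. In particular,
\begin{equation}\label{dual}
R:X=(K:K):X=K:KX.
\end{equation}
We also recall that, for a non-zerodivisor $x\in R$,
\begin{equation}\label{mult}
\ell_R(X/xX)=\ell_R(R/xR).
\end{equation}
To see this, scale $X$ into $R$ and compute $\ell_R(R/xX)$ through $X$ and
through $xR$.

The next two lemmas only unwind the definitions. They are known
(\cite[Section 2]{CGKM}; \cite[Lemma 2.3, Corollary 2.6]{GOTWY}), and we prove
them to keep the note self-contained.

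\begin{lem}\label{cond}
We have $R:\fkc=S$ and $\ell_R(S/K)=\ell_R(R/\fkc)$. The ring $R$ is $2$-AGL
if and only if this length is $2$.
\end{lem}

\begin{proof}
Since $KS=S$ and $K\fkc=\fkc$, formula \eqref{dual} gives $\fkc=K:S$ and
$R:\fkc=K:\fkc=S$. Hence $\ell_R(S/K)=\ell_R(R/\fkc)$ by duality.
For $i\gg0$ we have $J^i=b^iS$, so that
$\ell_R(R/J^i)=i\,\ell_R(R/bR)-\ell_R(S/R)$ by \eqref{mult}. As
$J/bR\cong K/R$, it follows that
\[
\rme_1(J)-\rme_0(J)+\ell_R(R/J)=\ell_R(S/R)-\ell_R(J/bR)=\ell_R(S/K).\qedhere
\]
\end{proof}

\begin{lem}\label{ulrich}
Let $I\in\calX_R$ with $I^2=aI$, $a\in I$, and put $T=a^{-1}I$. Then $T/I$ and
$T/R$ are free $R/I$-modules of ranks $\mu_R(I)$ and $\mu_R(I)-1$. Moreover,
$IT=I$, $R:T=I$, and $R:I=T$.
\end{lem}

\begin{proof}
The equality $I^2=aI$ says that $IT=I$ and $T^2=T$. Thus $T$ is a module-finite
extension ring of $R$, and so $1\notin\m T$. Therefore the image of $1$ belongs
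to a basis of the free $R/I$-module $T/I\cong I/I^2$, which proves the first
assertion. Since $I\neq(a)$, the free $R/I$-module $T/R$ is nonzero, so its
annihilator $R:T$ equals $I$. Finally, $R:I=a^{-1}(R:T)=T$.
\end{proof}

The following is the key step. The statement is the one-dimensional case of the
result of \cite{GK} recalled in the introduction.

\begin{prop}\label{trace}
If $I\in\calX_R$ and $\mu_R(I)\ge3$, then $(R:K)K\subseteq I$. In particular,
$\fkc\subseteq I$.
\end{prop}

\begin{proof}
Let $T$ be as in Lemma \ref{ulrich}. Choose $u,v\in T$ whose images are two
distinct members of an $R/I$-basis of $T/R$, and put $X=R+Ru$. Then
$R:X=I=R:T$, so $KX=KT$ by \eqref{dual} and duality. Hence
$$(R:K)Kv\subseteq(R:K)KX\subseteq X.$$
Since the image of $v$ in $T/X$ has annihilator $I$, the ideal $(R:K)K$ of $R$
lies in $I$. The last assertion follows from
$\fkc\subseteq R:K\subseteq(R:K)K$.
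\end{proof}

\section{Ulrich ideals in rings of minimal multiplicity}

From now on, assume that $K\neq R$ and that $R$ has minimal multiplicity
$e=\mu_R(\m)$. Then $\fkc$ is $\m$-primary. As is classical \cite{L}, minimal
multiplicity gives an element $\alpha\in\m$ with
$$\m^2=\alpha\m,$$
whatever the residue field.\footnote{Here is the standard argument. If $R/\m$ is
infinite, take a reduction $(\alpha)$ of $\m$. Then
$\ell_R(\m/\alpha\m)=e=\ell_R(\m/\m^2)$ by \eqref{mult}, so $\m^2=\alpha\m$,
that is, $\m=\alpha(\m:\m)$. In general, this shows that $\m$ becomes free of
rank one over $B=\m:\m$ after the faithfully flat base change
$R\to R[Z]_{\m R[Z]}$. So $\m$ is projective of rank one over the semilocal ring
$B$. Hence $\m=\alpha B$ for some $\alpha\in\m$, and $\m^2=\alpha\m$.}
The element $\alpha$ is a non-zerodivisor, and
$\ell_R(R/\alpha R)=\ell_R(\m/\alpha\m)=e$ by \eqref{mult}.

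\begin{lem}\label{count}
\begin{enumerate}[{\rm (1)}]
\item We have $\m\in\calX_R$ and $\mu_R(K/R)=e-2$. In particular, $e\ge3$.
\item If $I$ is an $\m$-primary ideal with $I(R:I)=I$, then $\mu_R(R:I)=e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $R\ne\overline{R}$, the ring $R$ is not a discrete valuation ring, so
$\m\neq(\alpha)$. Thus $\m\in\calX_R$, and the socle of $R/(\alpha)$ is
$\m/(\alpha)$. Hence $\mu_R(K)=\rmr(R)=e-1$. Since $1\notin\m S\supseteq\m K$,
we get $\mu_R(K/R)=e-2$, which is positive because $K\ne R$.

(2) Put $T=R:I$. From $\m TI=\m I\subseteq\m^2\subseteq\alpha R$ we get
$\m T\subseteq\alpha(R:I)=\alpha T$. Therefore $\mu_R(T)=\ell_R(T/\alpha T)=e$.
\end{proof}

The next result does not require $R$ to be $2$-AGL.

\begin{thm}\label{general}
Every Ulrich ideal of $R$ contains $\fkc$. The ideal $\fkc$ is itself Ulrich if
and only if $K/R$ is a free $R/\fkc$-module.
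\end{thm}

\begin{proof}
Let $I\in\calX_R$. By Lemma \ref{ulrich} we have $I(R:I)=I$ and $I\cong R:I$.
Hence $\mu_R(I)=e\ge3$ by Lemma \ref{count}, and $\fkc\subseteq I$ by
Proposition \ref{trace}.

Now put $n=\ell_R(R/\fkc)$. Then $\m^n\subseteq\fkc$, so
$\alpha^nS\subseteq\fkc S=\fkc$, and $\ell_R(S/\alpha^nS)=ne$ by \eqref{mult}.
In the chain $\fkc\subseteq R\subseteq K\subseteq S$, both outer steps have
length $n$ by Lemma \ref{cond}. Consequently
\begin{equation}\label{key}
\ell_R(\fkc/\alpha^nS)\;=\;ne-\ell_R(S/\fkc)\;=\;n(e-2)-\ell_R(K/R).
\end{equation}
Since $S=R:\fkc$ and $\fkc S=\fkc$, Lemma \ref{count} gives
$\mu_R(S/\fkc)=\mu_R(S)=e$ and $\mu_R(K/R)=e-2$. A finitely generated
$R/\fkc$-module $M$ is free exactly when $\ell_R(M)=n\,\mu_R(M)$. Thus
\eqref{key} shows that
$$
\fkc=\alpha^nS
\iff S/\fkc\text{ is $R/\fkc$-free}
\iff K/R\text{ is $R/\fkc$-free}.
$$
If these conditions hold, then $\fkc^2=\alpha^n\fkc$, the module
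$\fkc/\fkc^2\cong S/\fkc$ is $R/\fkc$-free, and $\fkc\ne(\alpha^n)$ because
$S\neq R$. So $\fkc\in\calX_R$. Conversely, if $\fkc\in\calX_R$, then
$S/\fkc=(R:\fkc)/\fkc$ is $R/\fkc$-free by Lemma \ref{ulrich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cond} we have $\ell_R(R/\fkc)=2$. So $K\neq R$, and the only
proper ideals containing $\fkc$ are $\fkc$ and $\m$. Since $\m\in\calX_R$ by
Lemma \ref{count}, Theorem \ref{general} gives the assertion.
\end{proof}

To finish, we evaluate \eqref{key} on the two rings of
\cite[Example 5.3]{GIT}.

\begin{ex}
Let $k$ be a field. In both cases below $n=2$ and $\alpha=t^e$.
\begin{enumerate}[{\rm (1)}]
\item For $R=k[[t^3,t^7,t^8]]$ we have $K=R+Rt$ and $S=k[[t]]$, and $K/R$ has
$k$-basis $t,t^4$. The common value in \eqref{key} is $2\cdot1-2=0$. Thus
$\fkc=t^6S$ and $\calX_R=\{\fkc,\m\}$.
\item For $R=k[[t^4,t^9,t^{11},t^{14}]]$ we have $K=R+Rt^3+Rt^5$ and
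$S=k[[t^3,t^4,t^5]]$, and $K/R$ has $k$-basis $t^3,t^5,t^7$. The common value
is $2\cdot2-3=1$; indeed, $\fkc/t^8S$ is spanned by $t^9$. Thus
$\calX_R=\{\m\}$.
\end{enumerate}
\end{ex}

\subsection*{Attribution of the auxiliary arguments}
Formula \eqref{dual} and the computation in Lemma \ref{cond} follow \cite{GMP}
and \cite[Section 2]{CGKM}. The study of an Ulrich ideal through the ring
$a^{-1}I$ is developed in \cite{GIK}. Lemma \ref{count} (2) is a form of Bass's
observation \cite[(7.2)]{B} that reflexive modules without free summands are
modules over $\m:\m$.

\end{document}
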